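\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcl}{\mathcal}
\newcommand{\Beta}{\mathrm{B}}

\begin{document}

\title{Stable approximation in Wasserstein-1 distance by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be a sum of $n$ independent, integrable, centred random variables, and let $\mu$ be the law with characteristic function $e^{-|\lambda|^\alpha}$, $1<\alpha<2$. We give a short proof of Xu's inequality
\[
d_W(\mcl L(S_n),\mu)\le C_\alpha\sum_{i=1}^n\int_{-N}^N\left|\frac{\mcl K_\alpha(t,N)}{n}-\frac{K_i(t,N)}{\alpha}\right|\dif t+\mcl R_{N,n},
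\]
which compares the truncated $K$ functions of the summands with a kernel attached to $\mu$. We obtain it for the full range of parameters and with smaller constants. The proof differentiates along a path from $\mu$ to $\mcl L(S_n)$. It solves no Stein equation and uses no heat kernel estimates. The regularity it needs comes from the fact that the stable density $p(z)$ and the function $zp(z)$ have total variation at most $2/\pi$ and $2$, respectively.
\end{abstract}

\maketitle

\section{Introduction}

Consider a sum
\[
S_n=\zeta_{n,1}+\dots+\zeta_{n,n}
\]
of independent, integrable, centred random variables. When the summands have third moments, the Berry--Esseen theorem uses these moments to bound the distance from $S_n$ to a normal law. When both tails of the summands decay like the same multiple of $|x|^{-\alpha}$, with $\alpha\in(1,2)$, the natural approximation after scaling is the stable law $\mu$ with characteristic function $e^{-|\lambda|^\alpha}$, and the error has to be measured in another way. Xu \cite[Theorem 2.1]{Xu} bounded it, in Wasserstein-1 distance, by an $L^1$ discrepancy between two kernels, two truncation errors, and a moment of arbitrary order $\gamma\in(0,1)$.

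Xu's proof is by Stein's method. It constructs a solution of Stein's equation for $\mu$, bounds two derivatives of this solution, and shows that its fractional Laplacian is $\gamma$-H\"older continuous. The last step is the longest. It uses pointwise bounds on the first two derivatives of the stable density, an integration by parts for the fractional Laplacian, and a case analysis of a singular multiple integral.

Our aim is to prove the same theorem without these steps. The argument covers every $\gamma\in(0,1)$, and it reduces Xu's two constants by factors of more than $3$ and $2$. We also deduce his second theorem, on the normal domain of attraction, and illustrate the bound with Pareto summands.

\medskip
Here is the idea. Let $Z$ have law $\mu$ and density $p$, and let $h$ be a test function. The derivative of
\[
u\longmapsto \E h\big(uS_n+(1-u^\alpha)^{1/\alpha}Z\big),\qquad 0<u<1,
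\]
has the form $\E[S_nf(S_n)]-\E[g(S_n)]$. Up to scaling, $f$ and $g$ are the convolutions of $h'$ with $p(z)$ and with $zp(z)$. For a measure $\rho$, put
\begin{equation}\label{e:T}
T_\rho f(x)=\int_\R y\,[f(x+y)-f(x)]\,\rho(\dif y).
\end{equation}
The contribution of $\zeta_{n,i}$ to $\E[S_nf(S_n)]$ is the mean of $T_\rho f(S_n-\zeta_{n,i})$, where $\rho$ is the law of $\zeta_{n,i}$. Moreover $g=T_\nu f$, where $\nu$ is the L\'evy measure of $\mu$. One application of Fubini's theorem to \eqref{e:T} therefore produces both of Xu's kernels.

It remains to replace $g(S_n)$ by $g(S_n-\zeta_{n,i})$, which is the place where H\"older continuity is needed. Here we do not use the singular integral $T_\nu f$. We go back to the description of $g$ as a convolution with $zp(z)$. Since $p$ is unimodal, $zp(z)$ has total variation at most $2$, and all H\"older exponents follow at once.

\medskip
The closest later work is that of Chen, Nourdin and Xu \cite{CNX}, who also treat asymmetric laws. They verify Stein's equation by a Fourier computation, bound the second derivative of its solution in terms of $\int|p'|$, and give a short proof of the H\"older estimate with exponent $2-\alpha$; see also \cite{CNXY} for several dimensions. That estimate does not reach the exponents $\gamma>2-\alpha$, which are the ones that make the moment term of lower order in Section \ref{s:example}. Chen and Xu \cite{CX} avoid Stein's equation by using Lindeberg's method, but for $\alpha\in(1,2)$ their bounds involve three derivatives of the test function.

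Several of our ingredients are known. Interpolation between two laws is a standard device in the Gaussian case, going back to Slepian \cite{Sl}. With $u=e^{-t/\alpha}$, our path is the stable Ornstein--Uhlenbeck flow, whose time integral solves Stein's equation in \cite{Xu,CNX}, following Barbour's generator approach \cite{Ba}. The identity $g=T_\nu f$ is a form of the covariance identity for infinitely divisible laws; see \cite{HPS} and \cite[Theorem 3.1]{AH}. For densities, it says that the fractional score of $\mu$ is linear \cite{To}; our Fourier verification is essentially that of \cite[(2.11)--(2.16)]{CCWX}. Leaving out one summand and introducing $K$ functions is classical \cite{CGS}, and the truncated kernels are Xu's. The simplification offered here comes from estimating at each point of the path, where $g$ has both of the descriptions above.

\medskip
Section \ref{s:main} states the two theorems and compares them with those of \cite{Xu}, and Section \ref{s:example} contains the example. The theorems are proved in Sections \ref{s:proof1} and \ref{s:proof2}. The one lemma we need about the stable density is proved in Section \ref{s:density}.

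\section{Main results}\label{s:main}

We write $\mcl L(X)$ for the law of $X$, $\|\cdot\|$ for the supremum norm, $\|\cdot\|_1$ for the norm of $L^1(\R)$, and $\Beta$ for the Beta function. For laws with a first moment, the Wasserstein-1 distance is
\[
d_W(\mu_1,\mu_2)=\sup_h\left|\int h\,\dif\mu_1-\int h\,\dif\mu_2\right|,
\]
where $h$ ranges over the $1$-Lipschitz functions on $\R$.

Throughout, $\alpha\in(1,2)$ and $\mu$ has characteristic function $e^{-|\lambda|^\alpha}$. Set
\[
d_\alpha=\left(\int_\R\frac{1-\cos y}{|y|^{1+\alpha}}\,\dif y\right)^{-1},\qquad
\nu(\dif y)=\frac{d_\alpha\,\dif y}{|y|^{1+\alpha}},
\]
\[
c_\alpha=\int_\R(|y|\wedge y^2)\,\nu(\dif y)=\frac{2d_\alpha}{(2-\alpha)(\alpha-1)}.
\]
For $N>0$ and $0<|t|\le N$, the kernels of \cite{Xu} are
\begin{align*}
\mcl K_\alpha(t,N)&=\frac{d_\alpha}{\alpha(\alpha-1)}\left(|t|^{1-\alpha}-N^{1-\alpha}\right),\\
K_i(t,N)&=\E\left[\zeta_{n,i}1_{\{0\le t\le\zeta_{n,i}\le N\}}-\zeta_{n,i}1_{\{-N\le\zeta_{n,i}\le t\le0\}}\right].
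\end{align*}

\begin{theorem}\label{t:main}
Let $\zeta_{n,1},\dots,\zeta_{n,n}$ be independent and integrable with mean zero, and let $S_n$ be their sum. For every $N>0$ and $\gamma\in(0,1)$,
\[
d_W(\mcl L(S_n),\mu)\le C_\alpha\sum_{i=1}^n\int_{-N}^N\left|\frac{\mcl K_\alpha(t,N)}{n}-\frac{K_i(t,N)}{\alpha}\right|\dif t+\mcl R_{N,n},
\]
where
\[
\mcl R_{N,n}=2\sum_{i=1}^n\E\big(|\zeta_{n,i}|1_{\{|\zeta_{n,i}|>N\}}\big)+\frac{4d_\alpha}{\alpha-1}N^{1-\alpha}+\frac{C_{\alpha,\gamma}}{n}\sum_{i=1}^n\E|\zeta_{n,i}|^\gamma
\]
and
\[
C_\alpha=\frac2\pi\,\Beta\Big(\frac{\alpha-1}{\alpha},\frac2\alpha\Big),\qquad
C_{\alpha,\gamma}=\frac{2c_\alpha}{\alpha}\,\Beta\Big(\frac{1-\gamma}{\alpha},\frac{\gamma+\alpha}{\alpha}\Big).
\]
\end{theorem}

\begin{remark}\label{r:constants}
Theorem 2.1 of \cite{Xu} is the same statement with $C_\alpha$ and $C_{\alpha,\gamma}$ replaced by
\begin{align*}
D_\alpha&=\frac4\pi\sqrt{\frac{2\alpha+1}{\alpha}}\;\Beta\Big(\frac{\alpha-1}{\alpha},\frac2\alpha\Big),\\
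D_{\alpha,\gamma}&=\frac{d_\alpha}{\alpha}\left[\frac{16}{\pi(2-\alpha)}\sqrt{\frac{\alpha+3}{\alpha}}+\frac{16}{\pi(\alpha-1)}\sqrt{\frac{2\alpha+1}{\alpha}}\right]\Beta\Big(\frac{1-\gamma}{\alpha},\frac{\gamma+\alpha}{\alpha}\Big).
\end{align*}
Each square root exceeds $\sqrt{5/2}$, and $\frac1{2-\alpha}+\frac1{\alpha-1}=\frac{c_\alpha}{2d_\alpha}$. Hence
\[
D_\alpha>\sqrt{10}\,C_\alpha>3C_\alpha,\qquad
D_{\alpha,\gamma}>\frac{2\sqrt{10}}{\pi}\,C_{\alpha,\gamma}>2C_{\alpha,\gamma}.
\]
So Theorem \ref{t:main} implies Xu's theorem, constants included.
\end{remark}

We next specialize to the normal domain of attraction of $\mu$. Let $\xi_1,\xi_2,\dots$ be i.i.d., and suppose that for some $\theta>0$,
\begin{equation}\label{e:attraction}
\lim_{x\to\infty}x^\alpha\PP(\xi_1>x)=\lim_{x\to\infty}x^\alpha\PP(\xi_1<-x)=\frac\theta2.
\end{equation}
Put $\ell_n=\frac{\alpha\theta}{2d_\alpha}n$, and define $M(x)$ for $x>0$ by $\PP(|\xi_1|>x)=\theta x^{-\alpha}(1+M(x))$.

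\begin{theorem}\label{t:iid}
Assume \eqref{e:attraction} and take $\zeta_{n,i}=\ell_n^{-1/\alpha}(\xi_i-\E\xi_i)$. Then $d_W(\mcl L(S_n),\mu)\to0$. Moreover, if $\gamma\in(0,1)$ and $N>0$ is such that $\delta_n=1-\ell_n^{-1/\alpha}N^{-1}|\E\xi_1|>0$, then
\begin{align*}
d_W(\mcl L(S_n),\mu)\le{}&\frac{C_\alpha}{\alpha}\int_{-N}^N\big|\alpha\mcl K_\alpha(t,N)-nK_1(t,N)\big|\,\dif t\\
&+C_{\alpha,\gamma}\,\ell_n^{-\gamma/\alpha}\,\E|\xi_1-\E\xi_1|^\gamma+4d_\alpha\Big(\frac1{\alpha-1}+\frac{\Lambda}{\alpha}\Big)N^{1-\alpha},
\end{align*}
where
\[
\Lambda=\frac{1+M(\ell_n^{1/\alpha}N\delta_n)}{\delta_n^\alpha}+\int_{\delta_n}^\infty\frac{1+M(\ell_n^{1/\alpha}Ns)}{s^\alpha}\,\dif s\ \ge\ 0.
\]
\end{theorem}

\begin{remark}
Replacing $C_\alpha$, $C_{\alpha,\gamma}$, $\Lambda/\alpha$ by the larger quantities $D_\alpha$, $D_{\alpha,\gamma}$, $\Lambda$ gives the bound of \cite[Theorem 2.6]{Xu}, where $M$ is called $M_2$. The condition $\delta_n>0$ is implicit there, since the bound is not defined without it.
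\end{remark}

\section{An example}\label{s:example}

Let $\xi_1$ have the Pareto density $\frac\alpha2|x|^{-1-\alpha}1_{\{|x|>1\}}$, as in \cite[Example 1]{Xu}, so that $\theta=1$. Put $a=\ell_n^{-1/\alpha}$. The law of $\zeta_{n,i}=a\xi_i$ is the restriction of $\nu/n$ to $\{|y|>a\}$. For $N>a$ this gives
\[
\mcl K_\alpha(t,N)-\frac n\alpha K_1(t,N)=\mcl K_\alpha(t,a)1_{\{|t|\le a\}},
\]
whose integral is $\frac{2d_\alpha}{\alpha(2-\alpha)}a^{2-\alpha}$. Also $\E|\xi_1|^\gamma=\frac{\alpha}{\alpha-\gamma}$. Letting $N\to\infty$ in Theorem \ref{t:main}, we find
\[
d_W(\mcl L(S_n),\mu)\le\frac{2d_\alpha C_\alpha}{\alpha(2-\alpha)}\,\ell_n^{-\frac{2-\alpha}{\alpha}}+\frac{\alpha C_{\alpha,\gamma}}{\alpha-\gamma}\,\ell_n^{-\frac\gamma\alpha}.
\]
For $\gamma>2-\alpha$ the second term is of lower order, and we recover the rate $n^{-(2-\alpha)/\alpha}$.

\section{Proof of Theorem \ref{t:main}: interpolation}\label{s:proof1}

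\subsection{Two lemmas}

Let $p$ be the density of $\mu$, and let $q(z)=zp(z)$. Since $\alpha>1$, the law $\mu$ has a first moment, that is, $q\in L^1(\R)$. The following lemma is proved in Section \ref{s:density}.

\begin{lemma}\label{l:density}
The density $p$ is smooth, and the following hold.
\begin{itemize}
\item[(a)] $\|p'\|_1\le2/\pi$ and $\|q'\|_1\le2$.
\item[(b)] $q=\int_\R y\,[p(\cdot-y)-p]\,\nu(\dif y)$, the integral converging absolutely in $L^1(\R)$.
\item[(c)] $\|q(\cdot-a)-q\|_1\le2c_\alpha|a|^\gamma$ for all $a\in\R$ and $\gamma\in(0,1)$.
\end{itemize}
\end{lemma}

For a measure $\rho$ with $\int(|y|\wedge y^2)\,\rho(\dif y)<\infty$, define $T_\rho$ by \eqref{e:T}, and set
\[
K_\rho(t,N)=\int_\R|y|\left(1_{\{0\le t\le y\le N\}}+1_{\{-N\le y\le t\le0\}}\right)\rho(\dif y).
\]
With $\nu_i=\mcl L(\zeta_{n,i})$ we have, for $0<|t|\le N$,
\begin{equation}\label{e:kernels}
K_{\nu_i}(t,N)=K_i(t,N),\qquad K_\nu(t,N)=d_\alpha\int_{|t|}^Ny^{-\alpha}\,\dif y=\alpha\mcl K_\alpha(t,N).
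\end{equation}

\begin{lemma}\label{l:kernel}
If $f\in C^1(\R)$, $\|f\|\le1$ and $\|f'\|<\infty$, then for all $x\in\R$,
\[
\left|T_\rho f(x)-\int_{-N}^NK_\rho(t,N)f'(x+t)\,\dif t\right|\le2\int_{|y|>N}|y|\,\rho(\dif y).
\]
\end{lemma}

\begin{proof}
In \eqref{e:T}, use $|f(x+y)-f(x)|\le2$ for $|y|>N$. For $|y|\le N$, write the increment as $\int_0^yf'(x+t)\,\dif t$ and apply Fubini's theorem, which is allowed because $\int_{|y|\le N}y^2\rho(\dif y)<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Mollification approximates a $1$-Lipschitz function uniformly by smooth $1$-Lipschitz functions, so it is enough to consider $h\in C^1(\R)$ with $\|h'\|\le1$. Let $Z$ have law $\mu$ and be independent of the summands. Put
\[
\phi(u)=\E h(uS_n+vZ),\qquad v=(1-u^\alpha)^{1/\alpha},\qquad 0\le u\le1.
\]
We must bound $|\phi(1)-\phi(0)|$. As $S_n$ and $Z$ are integrable, $\phi$ is continuous on $[0,1]$ and continuously differentiable on $(0,1)$.

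Fix $u\in(0,1)$ and let $r=u/v$. Since $\dif v/\dif u=-r^{\alpha-1}$,
\begin{equation}\label{e:derivative}
\phi'(u)=\E[S_nf(S_n)]-\E[g(S_n)],
\end{equation}
where
\begin{align*}
f(x)&=\E[h'(ux+vZ)]=\int_\R h'(vz)\,p(z-rx)\,\dif z,\\
g(x)&=r^{\alpha-1}\E[Zh'(ux+vZ)]=r^{\alpha-1}\int_\R h'(vz)\,q(z-rx)\,\dif z.
\end{align*}
Parts (a) and (c) of Lemma \ref{l:density} show that $f\in C^1(\R)$ and
\begin{equation}\label{e:regularity}
\|f\|\le1,\qquad\|f'\|\le\frac{2r}{\pi},\qquad|g(x+a)-g(x)|\le2c_\alpha r^{\alpha-1+\gamma}|a|^\gamma.
\end{equation}
Part (b), followed by the substitution $y\mapsto ry$, gives
\[
g(x)=r^{\alpha-1}\int_\R y\,[f(x+y/r)-f(x)]\,\nu(\dif y)=T_\nu f(x).
\]

Let $S_n(i)=S_n-\zeta_{n,i}$. Since $\zeta_{n,i}$ is centred and independent of $S_n(i)$,
\[
\E[\zeta_{n,i}f(S_n)]=\E\big[\zeta_{n,i}\big(f(S_n(i)+\zeta_{n,i})-f(S_n(i))\big)\big]=\E\big[T_{\nu_i}f(S_n(i))\big].
\]
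Thus \eqref{e:derivative} becomes
\[
\phi'(u)=\sum_{i=1}^n\E\Big[\Big(T_{\nu_i}f-\frac1nT_\nu f\Big)(S_n(i))\Big]+\frac1n\sum_{i=1}^n\E\big[g(S_n(i))-g(S_n)\big].
\]
In the first sum apply Lemma \ref{l:kernel} to $\nu_i$ and to $\nu$, noting \eqref{e:kernels} and $\int_{|y|>N}|y|\,\nu(\dif y)=\frac{2d_\alpha}{\alpha-1}N^{1-\alpha}$. Together with \eqref{e:regularity}, this yields
\begin{align*}
|\phi'(u)|\le{}&\frac{2\alpha r}{\pi}\sum_{i=1}^n\int_{-N}^N\left|\frac{\mcl K_\alpha(t,N)}{n}-\frac{K_i(t,N)}{\alpha}\right|\dif t
+2\sum_{i=1}^n\E\big(|\zeta_{n,i}|1_{\{|\zeta_{n,i}|>N\}}\big)\\
&+\frac{4d_\alpha}{\alpha-1}N^{1-\alpha}+\frac{2c_\alpha r^{\alpha-1+\gamma}}{n}\sum_{i=1}^n\E|\zeta_{n,i}|^\gamma.
\end{align*}
Finally, integrate over $u\in(0,1)$. The substitution $w=u^\alpha$ gives
\[
\int_0^1r^s\,\dif u=\frac1\alpha\,\Beta\Big(1-\frac s\alpha,\frac{1+s}{\alpha}\Big),\qquad0\le s<\alpha,
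\]
and the values $s=1$ and $s=\alpha-1+\gamma$ produce $C_\alpha$ and $C_{\alpha,\gamma}$. \qed

\section{Proof of Theorem \ref{t:iid}}\label{s:proof2}

Write $\zeta=\zeta_{n,1}$. For any random variable $X$ and $t>0$, Fubini's theorem gives
\begin{equation}\label{e:tail}
\E[X1_{\{X>t\}}]=t\,\PP(X>t)+\int_t^\infty\PP(X>s)\,\dif s.
\end{equation}
For $s\ge1$, the triangle inequality and the definition of $\delta_n$ show that
\[
\PP(|\zeta|>Ns)\le\PP\big(|\xi_1|>\ell_n^{1/\alpha}N(s-1+\delta_n)\big).
\]
For $s>0$, the definitions of $\ell_n$ and $M$ give
\[
n\,\PP\big(|\xi_1|>\ell_n^{1/\alpha}Ns\big)=\frac{2d_\alpha}{\alpha}(Ns)^{-\alpha}\big(1+M(\ell_n^{1/\alpha}Ns)\big).
\]
Hence \eqref{e:tail} implies $n\,\E(|\zeta|1_{\{|\zeta|>N\}})\le\frac{2d_\alpha}{\alpha}\Lambda N^{1-\alpha}$, and the stated bound follows from Theorem \ref{t:main}.

To prove convergence, note that \eqref{e:attraction} also holds for $\xi_1-\E\xi_1$. So for each $t>0$ and each choice of sign, $n\PP(\pm\zeta>t)$ tends to $\frac{d_\alpha}{\alpha}t^{-\alpha}$ and is at most $Ct^{-\alpha}$, with $C$ independent of $n$ and $t$. By \eqref{e:tail}, the quantity $n\E[\pm\zeta1_{\{\pm\zeta>t\}}]$ tends to $\frac{d_\alpha}{\alpha-1}t^{1-\alpha}$ and is at most a constant times $t^{1-\alpha}$. Subtracting its value at $N$, we see that $nK_1(\cdot,N)\to\alpha\mcl K_\alpha(\cdot,N)$ almost everywhere on $(-N,N)$, and in $L^1(-N,N)$ by dominated convergence. Theorem \ref{t:main} now gives
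\[
\limsup_{n\to\infty}d_W(\mcl L(S_n),\mu)\le\frac{8d_\alpha}{\alpha-1}N^{1-\alpha},
\]
and we let $N\to\infty$. \qed

\section{Proof of Lemma \ref{l:density}}\label{s:density}

By Fourier inversion, $p$ is smooth, vanishes at infinity, and satisfies $p(0)=\Gamma(1+1/\alpha)/\pi\le1/\pi$. We use the classical fact that $p$ is even and nonincreasing on $[0,\infty)$ \cite{Wi}. (Indeed, $s\mapsto e^{-s^{\alpha/2}}$ is completely monotone, so by Bernstein's theorem \cite[XIII.4]{Fe} it is the Laplace transform of a law on $(0,\infty)$. Taking $s=\lambda^2$ exhibits $\mu$ as a mixture of centred normal laws.) We also use the elementary inequality
\begin{equation}\label{e:shift}
\|w(\cdot-a)-w\|_1\le\min\big(2\|w\|_1,\ |a|\,\|w'\|_1\big),\qquad w\in C^1(\R).
\end{equation}

\smallskip
(a) Monotonicity gives $\|p'\|_1=2p(0)\le2/\pi$ and
\[
\int_\R|zp'(z)|\,\dif z=2\int_0^\infty\!\!\int_s^\infty(-p'(z))\,\dif z\,\dif s=2\int_0^\infty p(s)\,\dif s=1.
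\]
Since $q'(z)=p(z)+zp'(z)$, it follows that $\|q'\|_1\le2$.

\smallskip
(b) By \eqref{e:shift}, the integrand has $L^1$ norm at most $2(|y|\wedge y^2)$, so the integral converges absolutely. The definition of $d_\alpha$ gives $\int(1-\cos\lambda y)\,\nu(\dif y)=|\lambda|^\alpha$. Differentiating, which is allowed because $c_\alpha<\infty$, we get
\begin{equation}\label{e:sine}
\int_\R y\sin(\lambda y)\,\nu(\dif y)=\alpha\,\mathrm{sgn}(\lambda)|\lambda|^{\alpha-1}.
\end{equation}
As $\nu$ is symmetric, the Fourier transform of the right side of (b) is
\[
e^{-|\lambda|^\alpha}\int_\R y\,(e^{\mathrm i\lambda y}-1)\,\nu(\dif y)
=\mathrm i\alpha\,\mathrm{sgn}(\lambda)|\lambda|^{\alpha-1}e^{-|\lambda|^\alpha}
=-\mathrm i\frac{\dif}{\dif\lambda}e^{-|\lambda|^\alpha}.
\]
The last expression equals $\int e^{\mathrm i\lambda z}q(z)\,\dif z$, which proves (b).

\smallskip
(c) By symmetry, (b) can be written as $q=\frac12\int y\,[p(\cdot-y)-p(\cdot+y)]\,\nu(\dif y)$. By (a) and \eqref{e:shift}, the bracket has $L^1$ norm at most $2(1\wedge|y|)$, so $\|q\|_1\le c_\alpha$. Also $c_\alpha\ge\alpha>1$, by \eqref{e:sine} with $\lambda=1$. Applying \eqref{e:shift} to $q$, we conclude that
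\[
\|q(\cdot-a)-q\|_1\le2\min(c_\alpha,|a|)\le2c_\alpha\min(1,|a|)\le2c_\alpha|a|^\gamma.
\]
This completes the proof. \qed

\end{document}
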